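\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{MainThm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\D}{\mathbb D}
\newcommand{\CP}{\mathbb C\mathbf P}
\newcommand{\eu}{\mathbf{eu}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ba}{\bar\alpha}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}

\title[Super-maximal components are projective spaces]{A short proof that super-maximal components are complex projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Deroin and Tholozan discovered that certain components of the relative $\mathrm{PSL}(2,\R)$-character varieties of a sphere with $n$ punctures, called \emph{super-maximal}, are symplectomorphic to $\CP^{n-3}$ with an explicit multiple of the Fubini--Study form. We give a short and elementary proof of this theorem. An inequality between homeomorphisms of the line and one trace computation parametrize the representations by a round sphere in $\C^{n-2}$. A twist and a reflection then identify the symplectic form. The proof uses neither domination by Fuchsian representations nor the classification of toric manifolds, and degenerate configurations need no separate treatment.
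\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Overview}
Let $\Sigma$ be an oriented sphere with $n\geq 3$ punctures, and let $c_1,\dots,c_n$ be generators of $\pi_1(\Sigma)$ that turn positively around the punctures and satisfy $c_1\cdots c_n=1$. The group $G=\mathrm{PSL}(2,\R)$ acts on the upper and lower half-planes $\HH^\pm$. Although $G$ is not compact, the space of conjugacy classes of representations $\pi_1(\Sigma)\to G$ with prescribed peripheral conjugacy classes can have a compact component. Benedetto and Goldman \cite{BG} found such components for $n=4$. Deroin and Tholozan \cite{DT} constructed them for every $n$ and determined their symplectic structure. The purpose of this paper is to give a simpler proof of their theorem.

\subsection{Volume and relative Euler class}
We keep the conventions of \cite{DT}. For an elliptic element $g\neq 1$ of $G$, let $\theta(g)\in(0,2\pi)$ be its rotation angle on $\HH^+$. The function $\theta$ is extended by $0$ on hyperbolic and positive parabolic elements, and by $2\pi$ on negative parabolic elements and the identity. Here a parabolic is positive if it moves $\partial\HH^+$ anticlockwise. From now on, ``elliptic'' excludes the identity.

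A representation $\rho:\pi_1(\Sigma)\to G$ has a volume $\Vol(\rho)$, or Toledo invariant \cite{BIW}. All we need to know about it is formula \eqref{eq:BIW} below.

\begin{defi}[\cite{DT}]
The \emph{relative Euler class} of $\rho$ is
\[\eu(\rho)=\frac1{2\pi}\Big(\Vol(\rho)+\sum_{i=1}^n\theta(\rho(c_i))\Big),\]
and $\rho$ is \emph{super-maximal} if $\eu(\rho)\in\{n-1,n\}$.
\end{defi}

\subsection{Super-maximal components}
Fix $\alpha\in(0,2\pi)^n$ and set
\[\ba_i=2\pi-\alpha_i,\qquad \lambda=\sum_{i=1}^n\alpha_i-2(n-1)\pi=2\pi-\sum_{i=1}^n\ba_i .\]
We assume that $\lambda>0$. Let $\Hom_\alpha$ be the set of representations with $\theta(\rho(c_i))=\alpha_i$ for all $i$, and let $\Rep_\alpha=\Hom_\alpha/G$. Since $\sum\alpha_i\notin2\pi\Z$, the rotations $\rho(c_i)$ have no common center, so $\rho$ has trivial centralizer. Thus $\Rep_\alpha$ is a manifold, and $\Hom_\alpha$ is a principal $G$-bundle over it. It carries the Atiyah--Bott--Goldman symplectic form $\omega$ \cite{AB,Goldman84,GHJW}. We normalize $\omega$ by the trace form, as in the computations of \cite{DT,Maret}. The superscript $SM$ will indicate the super-maximal locus.

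Our model for the projective space is the quotient by $\mathrm U(1)$ of the sphere
\[S=\Big\{z=(z_2,\dots,z_{n-1})\in\C^{n-2}\ \Big|\ \sum_k|z_k|^2=\lambda\Big\}.\]
Let $\omega_0$ be the restriction to $S$ of $\sum_k dx_k\wedge dy_k$, where $z_k=x_k+iy_k$. It descends to $\lambda\,\omega_{FS}$ on $S/\mathrm U(1)=\CP^{n-3}$, where $\omega_{FS}$ is the Fubini--Study form for which lines have area $\pi$.

\begin{MainThm}[Deroin--Tholozan]\label{t:main}
If $2(n-1)\pi<\sum_i\alpha_i<2n\pi$, then $\Rep_\alpha^{SM}$ is a non-empty compact connected component of $\Rep_\alpha$, symplectomorphic to $(\CP^{n-3},\lambda\,\omega_{FS})$. Its symplectic volume is
\[\frac{(\pi\lambda)^{n-3}}{(n-3)!}.\]
\end{MainThm}

In Section \ref{s:line} we observe that the partial products $\rho(c_1\cdots c_k)$ of a super-maximal representation lift to an increasing sequence of homeomorphisms of $\R$, which starts above the identity and ends below one full turn. They are therefore rotations. In Section \ref{s:param} we record the position of each center in a frame transported from the previous center. After rescaling, these positions are the coordinates of a point of $S$. In Section \ref{s:symp} we check that $\omega$ pulls back to $\omega_0$.

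The first step also gives, in a few lines, another result of \cite{DT}, in which the peripheral images are arbitrary.

\begin{MainThm}[Deroin--Tholozan]\label{t:nonhyp}
A super-maximal representation sends no simple closed curve to a hyperbolic element.
\end{MainThm}

The refined Milnor--Wood inequality and the geometrization theorem of \cite{DT} are separate statements, which we neither use nor reprove.

\subsection{Earlier proofs}
The argument of \cite{DT} starts with a refined Milnor--Wood inequality, proved case by case and by induction. Compactness then comes from a theorem of Gu\'eritaud and Kassel \cite{GK} on equivariant Lipschitz maps. The symplectomorphism comes from Delzant's classification \cite{Delzant}, applied to the twist flows of a pants decomposition. Mondello \cite{Mondello} recovers the topology of the components through parabolic Higgs bundles.

The closest work to ours is that of Maret \cite{Maret}. Building on the results of \cite{DT}, he encodes a representation by a chain of hyperbolic triangles and obtains an explicit symplectomorphism. The main difficulty there is to prove differentiability when triangles collapse. We use the pants decomposition and the angle functions of \cite{DT}. Our map is, up to conventions, the inverse of Maret's: $|z_k|^2$ is twice the area of one of his triangles, and the differences of the arguments of the $z_k$ correspond to the angles between triangles. What is new is the construction. It is smooth by inspection, and it yields existence, compactness and connectedness instead of relying on them.

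Several of the ideas are classical. Comparing lifts of circle homeomorphisms is the method of Wood \cite{Wood}, Eisenbud--Hirsch--Neumann \cite{EHN} and Jankins--Neumann \cite{JN}. Lemma \ref{l:twist} is a case of Goldman's twist formula \cite{Goldman86}, which we reprove in order to fix the constant. Combining it with a reflection is Wolpert's argument for Fenchel--Nielsen coordinates \cite{Wolpert}. An explicit parametrization of an $\mathrm{SU}(n)$ moduli space by a projective space, in a similar spirit, is due to Feh\'er and Klim\v c\'\i k \cite{FK}.

Apart from the construction of the symplectic manifold $(\Rep_\alpha,\omega)$ and elementary facts on surfaces and translation numbers, the only result we quote is \eqref{eq:BIW}.

\section{Super-maximal representations and the order on the line}\label{s:line}

This section translates super-maximality into an equation in the universal cover of $G$, and proves Theorem \ref{t:nonhyp}.

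\subsection{Notation}
We take $\Sigma=\C\setminus\{1,\dots,n-1\}$, with base point $0$. For $1\leq k\leq n-1$, let $b_k$ be the circle with diameter $[0,k+\frac12]$, run anticlockwise. The loops $b_k$ freely generate $\pi_1(\Sigma)$, and we choose the $c_i$ so that $b_k=c_1\cdots c_k$.

We identify the \emph{lower} half-plane holomorphically with the unit disc $\D$, so that $G=\mathrm{SU}(1,1)/\{\pm1\}$. An elliptic element $g$ then rotates $\D$ by the angle $2\pi-\theta(g)$. For $\beta\in\R$ and $w\in\C$, put
\[r(\beta)=\begin{pmatrix}e^{i\beta/2}&0\\0&e^{-i\beta/2}\end{pmatrix},\qquad
t(w)=\begin{pmatrix}\sqrt{1+|w|^2}&\bar w\\ w&\sqrt{1+|w|^2}\end{pmatrix}.\]
The map $w\mapsto t(w)\cdot0$ is a diffeomorphism from $\C$ to $\D$, and
\begin{equation}\label{eq:rot}
r(-\phi)\,t(w)\,r(\phi)=t(e^{i\phi}w).
\end{equation}

The universal cover $\widetilde G$ is the group of all lifts to $\R$ of the action of $G$ on $\partial\D=\R/2\pi\Z$. It covers $\mathrm{SU}(1,1)$, so its elements have a trace, and $G$ acts on it by conjugation. We also write $r(\beta)$ for the lift $x\mapsto x+\beta$. The center of $\widetilde G$ is generated by $m=r(2\pi)$.

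We write $g\leq h$, or $g<h$, if the inequality holds at every point of $\R$. These relations are preserved by left and right multiplication. The translation number $\tau(g)=\lim_{k\to\infty} g^k(0)/k$ is invariant under conjugation and non-decreasing in $g$. It satisfies $\tau(gm)=\tau(g)+2\pi$, and $\tau(g)>0$ implies $g>\id$; see \cite{Ghys}.

An element of $G$ is elliptic exactly when it has no fixed point on $\partial\D$. Hence the set
\[E=\{g\in\widetilde G\mid \id<g<m\}\]
consists of one lift of each elliptic element. An elliptic element is determined by its angle and its center, so we have a diffeomorphism
\begin{equation}\label{eq:E}
(0,2\pi)\times\C\longrightarrow E,\qquad(\beta,w)\longmapsto t(w)\,r(\beta)\,t(w)^{-1}.
\end{equation}
This element has translation number $\beta$ and trace $2\cos(\beta/2)$. In particular, two elements of $E$ with the same trace are conjugate.

\subsection{The relative Euler class}
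Burger, Iozzi and Wienhard \cite[Theorem 12]{BIW} proved that, for any homomorphism $\tilde\rho:\pi_1(\Sigma)\to\widetilde G$ lifting $\rho$,
\begin{equation}\label{eq:BIW}
\Vol(\rho)=\sum_{i=1}^n\tau(\tilde\rho(c_i)).
\end{equation}
Their formula has a minus sign because it orients the circle as the boundary of $\HH^+$.

Let $g_i\in\widetilde G$ be the lift of $\rho(c_i)$ with $\tau(g_i)=2\pi-\theta(\rho(c_i))$, and let $h_k=g_1\cdots g_k$.

\begin{lem}\label{l:order}
For every representation $\rho$,
\[\id\leq h_1\leq h_2\leq\dots\leq h_n=m^{\,n-\eu(\rho)} .\]
If all the $\rho(c_i)$ are elliptic, then all these inequalities are strict.
\end{lem}

\begin{proof}
If $\tau(g_i)>0$, as happens for elliptic $\rho(c_i)$, then $g_i>\id$. If $\tau(g_i)=0$, then $\rho(c_i)$ is the identity or a negative parabolic. The latter moves $\partial\D$ anticlockwise, so $g_i\geq\id$ in both cases. This gives the inequalities.

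Since $h_n$ lifts the identity, $h_n=m^j$ for some integer $j$. Applying \eqref{eq:BIW} to the lift that sends $c_1,\dots,c_n$ to $g_1,\dots,g_{n-1},g_nm^{-j}$, we get
\[\Vol(\rho)=2\pi n-\sum_i\theta(\rho(c_i))-2\pi j,\]
that is, $\eu(\rho)=n-j$.
\end{proof}

\subsection{Simple closed curves}

\begin{proof}[Proof of Theorem \ref{t:nonhyp}]
An orientation-preserving homeomorphism of $\Sigma$, possibly permuting the punctures, carries a given non-contractible simple closed curve to one of the $b_k$. It does not change $\eu$, so it is enough to consider $\rho(b_k)$. By Lemma \ref{l:order}, the function $h_k(x)-x$ takes its values in $[0,2\pi]$. Above a fixed point of $\rho(b_k)$ in $\partial\D$, this function equals $0$ or $2\pi$, so it has an extremum, and $h_k'=1$ there. Thus $\rho(b_k)$ is not hyperbolic.
\end{proof}

\section{Parametrization of super-maximal components}\label{s:param}

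We now construct a diffeomorphism from $S/\mathrm U(1)$ to $\Rep^{SM}_\alpha$. The symbol $\sim$ denotes conjugacy in $\widetilde G$.

\subsection{The case of two rotations}
For $0<a<2\pi$ and $0<\beta<\beta'<2\pi$, define
\[F_a(\beta,\beta')=\left(\frac{1}{4\sin\frac\beta2\sin\frac{\beta'}2}\int_0^1\sin\frac{(1-s)a+s(\beta'-\beta)}2\,ds\right)^{1/2}.\]
All the sines are positive, so $F_a$ is smooth and positive. It is chosen so that
\begin{equation}\label{eq:F}
\cos\frac a2-\cos\frac{\beta'-\beta}2=2\sin\frac\beta2\,\sin\frac{\beta'}2\;(\beta'-\beta-a)\,F_a(\beta,\beta')^2 .
\end{equation}

\begin{lem}\label{l:two}
Let $a,\beta,\beta'\in(0,2\pi)$ and $w\in\C$, and set
\[g_w=r(\beta)^{-1}\,t(w)\,r(\beta')\,t(w)^{-1}\in\widetilde G .\]
Then $g_w\sim r(a)$ if and only if
\begin{equation}\label{eq:two}
\beta<\beta'\quad\text{and}\quad|w|^2=(\beta'-\beta-a)\,F_a(\beta,\beta')^2 .
\end{equation}
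\end{lem}

\begin{proof}
The upper left entry of $t(w)r(\beta')t(w)^{-1}$ is $e^{i\beta'/2}+2i|w|^2\sin\frac{\beta'}2$. Multiplying by $e^{-i\beta/2}$ and taking the real part gives
\begin{equation}\label{eq:trace}
\tfrac12\Tr g_w=\cos\frac{\beta'-\beta}2+2|w|^2\sin\frac\beta2\,\sin\frac{\beta'}2 .
\end{equation}
By \eqref{eq:F}, when $\beta<\beta'$, the equality in \eqref{eq:two} means that $\frac12\Tr g_w=\cos\frac a2$.

Suppose that $g_w\sim r(a)$. Then $g_w>\id$, so $r(\beta)<t(w)r(\beta')t(w)^{-1}$, and taking translation numbers gives $\beta\leq\beta'$. Equality is excluded by \eqref{eq:trace}, because $\cos\frac a2<1$. Hence \eqref{eq:two} holds.

Conversely, assume \eqref{eq:two}. As $s$ goes from $0$ to $1$, the number $\frac12\Tr g_{sw}$ moves monotonically from $\cos\frac{\beta'-\beta}2$ to $\cos\frac a2$, so it stays in $(-1,1)$. Therefore $g_{sw}(x)-x$ never meets $2\pi\Z$. Since $g_0=r(\beta'-\beta)$ lies in $E$, so does $g_w$. It has the same trace as $r(a)$, so $g_w\sim r(a)$.
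\end{proof}

\subsection{The general case}
For $z\in S$ and $1\leq k\leq n-1$, set
\begin{equation}\label{eq:beta}
\beta_k=\ba_1+\sum_{j=2}^k\big(\ba_j+|z_j|^2\big).
\end{equation}
Then $0<\beta_1<\dots<\beta_{n-1}=\alpha_n<2\pi$. Put $w_1=0$ and
\begin{equation}\label{eq:w}
w_k=F_{\ba_k}(\beta_{k-1},\beta_k)\,z_k\qquad(2\leq k\leq n-1).
\end{equation}
We define a representation $\rho_z$, which depends smoothly on $z$, by
\begin{equation}\label{eq:rho}
\rho_z(b_k)=u_k\,r(\beta_k)\,u_k^{-1},\qquad u_k=t(w_1)\cdots t(w_k).
\end{equation}

\begin{prop}\label{p:diffeo}
The set $\Rep_\alpha^{SM}$ is open and closed in $\Rep_\alpha$, and $z\mapsto\rho_z$ induces a diffeomorphism $S/\mathrm U(1)\to\Rep_\alpha^{SM}$.
\end{prop}

\begin{proof}
For $\rho\in\Hom_\alpha$, the lift $g_i$ lies in $E$, is conjugate to $r(\ba_i)$, and depends smoothly on $\rho$. By Lemma \ref{l:order}, $\rho$ is super-maximal if and only if $h_n=m$, which is an open and closed condition. In that case $h_1,\dots,h_{n-1}$ lie in $E$, by the same lemma. So $\Hom^{SM}_\alpha$ is identified with the set of $(h_1,\dots,h_{n-1})\in E^{n-1}$ such that
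\begin{equation}\label{eq:cond}
h_1\sim r(\ba_1),\qquad h_{n-1}\sim r(\alpha_n),\qquad h_{k-1}^{-1}h_k\sim r(\ba_k)\quad(2\leq k\leq n-1).
\end{equation}
The second condition expresses that $g_n=h_{n-1}^{-1}m$ is conjugate to $r(\ba_n)$.

Every point of $E^{n-1}$ can be written uniquely as
\[h_k=u_k\,r(\beta_k)\,u_k^{-1},\qquad u_k=t(w_1)\cdots t(w_k),\qquad(\beta_k,w_k)\in(0,2\pi)\times\C ,\]
and the $(\beta_k,w_k)$ form a global system of smooth coordinates. Indeed, starting from $u_0=1$, the pair $(\beta_k,w_k)$ is obtained by applying the inverse of \eqref{eq:E} to $u_{k-1}^{-1}h_ku_{k-1}$.

Conjugation by $u_{k-1}^{-1}$ takes $h_{k-1}^{-1}h_k$ to $r(\beta_{k-1})^{-1}t(w_k)r(\beta_k)t(w_k)^{-1}$. By Lemma \ref{l:two}, the conditions \eqref{eq:cond} therefore say that $\ba_1=\beta_1<\dots<\beta_{n-1}=\alpha_n$, and that the numbers $z_k$ defined by \eqref{eq:w} satisfy
\[|z_k|^2=\beta_k-\beta_{k-1}-\ba_k\qquad(2\leq k\leq n-1).\]
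Equivalently, $z\in S$ and the $\beta_k$ are given by \eqref{eq:beta}. There is no condition on $w_1$. Hence
\[\C\times S\longrightarrow\Hom_\alpha^{SM},\qquad(w_1,z)\longmapsto t(w_1)\,\rho_z\,t(w_1)^{-1}\]
is a smooth bijection. Its inverse is smooth because the functions $F_{\ba_k}$ are smooth and positive.

Finally, an element of $G$ that conjugates $\rho_z$ to $\rho_{z'}$ commutes with $r(\ba_1)$, so it is a rotation about $0$. By \eqref{eq:rot}, $r(-\phi)\rho_z\,r(\phi)=\rho_{e^{i\phi}z}$. Thus $\rho_z$ and $\rho_{z'}$ are conjugate exactly when $z'\in\mathrm U(1)\,z$. The smooth maps $z\mapsto\rho_z$ and $\rho\mapsto z$ then descend to mutually inverse smooth maps between $S/\mathrm U(1)$ and $\Rep^{SM}_\alpha$.
\end{proof}

\section{The symplectic form}\label{s:symp}

Let $\Omega$ be the pull-back of $\omega$ to $S$ by $z\mapsto[\rho_z]$. It remains to show that $\Omega=\omega_0$.

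\subsection{The Atiyah--Bott--Goldman form}
An infinitesimal deformation $\dot\rho$ of $\rho$ is represented by a closed $1$-form $A$ on $\Sigma$, with values in the flat bundle $\Ad\rho$ of fiber $\mathfrak{su}(1,1)$, whose periods are
\[\int_\gamma A=\dot\rho(\gamma)\rho(\gamma)^{-1},\qquad\gamma\in\pi_1(\Sigma).\]
If the deformation is tangent to $\Hom_\alpha$, then $A$ is exact near the punctures and can be chosen with compact support. For two such forms,
\[\omega(A,B)=\int_\Sigma\Tr(A\wedge B).\]
The opposite sign convention would not affect Theorem \ref{t:main}, since complex conjugation changes the sign of $\omega_{FS}$.

\subsection{Twists}
For $1\leq k\leq n-2$, let $X_k$ be the vector field on $S$ whose flow at time $\phi$ multiplies $z_{k+1},\dots,z_{n-1}$ by $e^{i\phi}$. Together, these fields generate the coordinatewise action of $\mathrm U(1)^{n-2}$.

\begin{lem}\label{l:twist}
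We have $\Omega(X_k,\cdot)=\frac12\,d\beta_k=\omega_0(X_k,\cdot)$.
\end{lem}

\begin{proof}
First, $\omega_0(X_k,\cdot)=-\frac12\sum_{j>k}d|z_j|^2$, which equals $\frac12d\beta_k$ on $S$.

Now put $\xi=\Ad_{u_k}\mathrm{diag}(\frac i2,-\frac i2)$, so that $\Ad_{h_k}\xi=\xi$ and $\Tr(\xi^2)=-\frac12$. By \eqref{eq:rot} and \eqref{eq:rho}, the flow of $X_k$ fixes $h_j$ for $j\leq k$, and conjugates $h_j$ by $u_kr(-\phi)u_k^{-1}=\exp(-\phi\xi)$ for $j>k$. Its cocycle is thus $0$ on $b_j$ for $j\leq k$, and $\Ad_{h_j}\xi-\xi$ on $b_j$ for $j>k$.

The annulus $U=\{|\zeta|<k+1\}\setminus[1,k]\subset\Sigma$ contains the base point, and $b_k$ generates its fundamental group. So $\xi$ extends to a parallel section of $\Ad\rho_z$ over $U$. Let $\chi$ be a smooth function of $|\zeta|$ that equals $0$ for $|\zeta|\leq k+\frac12$ and $1$ for $|\zeta|\geq k+\frac34$, and let $A=-\xi\,d\chi$. This form vanishes along $b_j$ for $j\leq k$. For $j>k$, the loop $b_j$ picks up $-\xi$ as it leaves $U$ and $\Ad_{h_j}\xi$ as it returns. Hence $A$ represents $X_k$.

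Let $B$ represent another tangent vector to $S$, and denote the derivative along that vector by a dot. The real $1$-form $\Tr(\xi B)$ is closed on $U$, so Stokes' formula gives
\[\omega(A,B)=-\int_U d\chi\wedge\Tr(\xi B)=-\int_{b_k}\Tr(\xi B)=-\Tr(\xi\,\dot h_kh_k^{-1}).\]
With $\eta=\dot u_ku_k^{-1}$, we have $\dot h_kh_k^{-1}=\dot\beta_k\,\xi+\eta-\Ad_{h_k}\eta$. Since $\Ad_{h_k}$ fixes $\xi$, the last two terms cancel when paired with $\xi$. We are left with $\omega(A,B)=\frac12\dot\beta_k$.
\end{proof}

\subsection{A reflection}

\begin{lem}\label{l:real}
Both $\Omega$ and $\omega_0$ restrict to zero on $S_\R=S\cap\R^{n-2}$.
\end{lem}

\begin{proof}
This is clear for $\omega_0$. The reflection $\sigma(\zeta)=\bar\zeta$ of $\Sigma$ fixes the base point and sends each $b_k$ to $b_k^{-1}$. Entrywise complex conjugation is an automorphism of $\mathrm{SU}(1,1)$ that preserves the trace form and sends $r(\beta)$ to $r(-\beta)$ and $t(w)$ to $t(\bar w)$. By \eqref{eq:rho},
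\[\rho_{\bar z}=\overline{\rho_z\circ\sigma_*}\,.\]
Consequently, if $A$ and $B$ represent two vectors tangent to $S_\R$, then $\overline{\sigma^*A}$ and $\overline{\sigma^*B}$ represent the same two vectors. As $\sigma$ reverses the orientation,
\[\omega(A,B)=\int_\Sigma\sigma^*\Tr(A\wedge B)=-\omega(A,B).\qedhere\]
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The form $\delta=\Omega-\omega_0$ is closed, and Lemma \ref{l:twist} shows that every $X_k$ lies in its kernel. By Cartan's formula, $\delta$ is invariant under $\mathrm U(1)^{n-2}$. At a point $z\in S$ whose coordinates are real and positive, $T_zS$ is spanned by $T_zS_\R$ and the $X_k$, so $\delta$ vanishes there by Lemma \ref{l:real}. The torus orbits of these points form a dense subset of $S$. Therefore $\delta=0$.

The diffeomorphism of Proposition \ref{p:diffeo} is thus a symplectomorphism from $(\CP^{n-3},\lambda\,\omega_{FS})$ to $\Rep_\alpha^{SM}$. In particular, $\Rep_\alpha^{SM}$ is non-empty, compact and connected. Being open and closed, it is a component of $\Rep_\alpha$.

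Finally, the slice of $S$ where $z_{n-1}$ is real and positive maps diffeomorphically onto the complement of a hyperplane in $\CP^{n-3}$. The remaining coordinates identify this slice, equipped with $\omega_0$, with the standard symplectic ball of radius $\sqrt\lambda$ in $\C^{n-3}$. Hence
\[\int_{\Rep_\alpha^{SM}}\frac{\omega^{n-3}}{(n-3)!}=\frac{(\pi\lambda)^{n-3}}{(n-3)!}\,.\qedhere\]
\end{proof}

\end{document}
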